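\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{{\mathcal{H}}}
\newcommand{\dH}{\,d\Ha^{n-1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The strong quantitative isoperimetric inequality by slicing]{The strong quantitative isoperimetric inequality, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fusco and Julin that the isoperimetric deficit bounds both the Fraenkel asymmetry and the oscillation of the normal. Each component of the normal is estimated separately, by an argument in one real variable. The proof applies directly to every set of finite perimeter, and it gives an explicit center and a constant of order $n^2$.
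\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The stability problem for the isoperimetric inequality asks how far a set can be from a ball when its perimeter is almost minimal. Let $E\subset\R^n$ be a set of finite perimeter with $0<|E|<\infty$, and let $r$ be defined by $|B_r|=|E|$. The \emph{isoperimetric deficit} and the \emph{Fraenkel asymmetry} of $E$ are
\[
D(E):=\frac{P(E)-P(B_r)}{r^{n-1}}\,,\qquad \alpha(E):=\min_{y\in\R^n}\frac{|E\Delta B_r(y)|}{r^n}\,.
\]
After the work of Fuglede \cite{F} on convex and nearly spherical sets, and of Hall \cite{H} on general sets, the estimate with the sharp exponent,
\begin{equation}\label{quant}
\alpha(E)^2\leq C(n)D(E)\,,
\end{equation}
was obtained by Fusco, Maggi and Pratelli \cite{FuMP} by symmetrization. Other proofs are due to Figalli, Maggi and Pratelli \cite{FMP}, who use the Brenier map, and to Cicalese and Leonardi \cite{CL}, who use a selection principle.

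Fusco and Julin \cite{FJ} discovered that the deficit also bounds the distance of the outer normal $\nu_E$ from the normal of a ball. For $y\in\R^n$ set
\[
\osc(E,y):=\biggl(\frac1{r^{n-1}}\int_{\partial^*E}\Bigl|\nu_E(x)-\frac{x-y}{|x-y|}\Bigr|^2\dH(x)\biggr)^{1/2}.
\]
Here $(x-y)/|x-y|$ is the normal to $B_r(y)$ at the radial projection of $x$ on $\partial B_r(y)$. The asymmetry index of \cite{FJ} is
\[
A(E):=\min_{y\in\R^n}\biggl\{\frac{|E\Delta B_r(y)|}{r^n}+\osc(E,y)\biggr\}\,,
\]
and the main result of that paper is that $A(E)^2\leq C(n)D(E)$. Its proof replaces a sequence of would-be counterexamples by minimizers of penalized problems, and then applies the regularity theory for quasiminimizers and almost minimizers to reach the setting of Fuglede's theorem. Hensel and Laux \cite{HL} recently gave a proof without regularity theory. They approximate a set of small excess by a $BV$ graph over the sphere and then by a smooth graph, expand in spherical harmonics, and treat the remaining sets by compactness. Guerra, Machado and Ramos \cite{GMR} checked that the smallness threshold in the local result of \cite{HL} is computable.

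The purpose of this note is to give a proof which needs no reduction to sets close to a ball. We call $y$ a \emph{median} of $E$ if each of the $n$ hyperplanes $\{x_i=y_i\}$ divides $E$ into two parts of equal volume. Every set has a median, by the intermediate value theorem.

\begin{theorem}\label{mainthm}
Let $n\geq2$ and let $E\subset\R^n$ be a set of finite perimeter with $0<|E|<\infty$. Then
\begin{equation}\label{main}
A(E)^2\leq (432\,n)^2\,D(E)\,.
\end{equation}
The same bound holds if the minimum defining $A(E)$ is replaced by the value at any median $y$ of $E$.
\end{theorem}

We have not tried to optimize the constant. Since $\alpha(E)\leq A(E)$, the theorem contains \eqref{quant}, which is not used in the proof.

As observed in \cite[Proposition 1.2]{FJ}, the first term in $A(E)$ is dominated by the second. We include a proof, along the same lines, of the version that we need.

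\begin{proposition}\label{prop}
For every $E$ as in Theorem~\ref{mainthm} and every $y\in\R^n$,
\[
\frac{|E\Delta B_r(y)|}{r^n}\leq 7\osc(E,y)\,.
\]
\end{proposition}

It is therefore enough to show that, if $y$ is a median of $E$, then
\begin{equation}\label{goal}
\osc(E,y)\leq 54\,n\sqrt{D(E)}\,.
\end{equation}

Let us describe the argument for $r=1$ and $y=0$. Let $\tau$ be the nondecreasing function such that the half-space $\{x_1<t\}$ cuts from $E$ the same volume as $\{x_1<\tau(t)\}$ cuts from $B_1$. The isoperimetric inequality on the slices $E\cap\{x_1=t\}$ shows that the deficit controls two things: the distance of $\nu_E\cdot e_1$ from $\tau(x_1)$ on the boundary, and the distance of $\tau'(x_1)$ from $1$ in the interior (Lemma~\ref{slices}). The isoperimetric inequality on the two sides of a slice gives a trace inequality (Lemma~\ref{tails}), which lets us integrate the second piece of information and conclude that $\tau(x_1)$ is close to $x_1$, suitably truncated, on the boundary. Thus $\nu_E\cdot e_1$ is close to $x_1$. Summing over the coordinates, $\nu_E$ is close to $x$, and hence to $x/|x|$.

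The ingredients have well known ancestors. The function $\tau$ is the first component of the Knothe map \cite{K}, and Lemma~\ref{slices} is the first step of Gromov's proof of the isoperimetric inequality \cite{G}, with the remainders retained. Such remainders, combined with a trace inequality, are the basis of \cite{FMP}, and a one-dimensional transport map is used by Maggi \cite{M1} for sets that have already been made axially symmetric. Cutting by hyperplanes as in Lemma~\ref{tails} is how one reduces to bounded sets in \cite{FuMP}, and we pass from that lemma to an $L^2$ estimate as in the proof of Cheeger's inequality \cite{C}. What seems to be new is the observation that the one-dimensional map already controls a whole component of the normal of the original set. Because of this, the strong inequality splits into $n$ one-dimensional problems, and no symmetrization, compactness or spectral analysis is needed.

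Finally, Lemma~\ref{slices} implies $D(E)\geq0$ and uses the isoperimetric inequality only in $\R^{n-1}$. So even that inequality is recovered along the way, by induction on the dimension.

\section{Preliminaries}

We write $B_r(y)$ for the open ball of center $y$ and radius $r$, $B_r:=B_r(0)$, and $\omega_k$ for the volume of the unit ball of $\R^k$. The perimeter, the reduced boundary and the outer normal of $E$ are denoted by $P(E)$, $\partial^*E$ and $\nu_E$. All the facts recalled in this section are standard, see \cite{M2}.

The isoperimetric inequality states that, if $k\geq1$ and $F\subset\R^k$ has finite positive measure, then
\begin{equation}\label{iso}
P(F)\geq k\,\omega_k^{1/k}|F|^{1-1/k}\,.
\end{equation}
For $k=1$ this just says that $P(F)\geq2$.

Let $E\subset\R^n$, $n\geq2$, have finite perimeter and finite measure. The divergence theorem holds on $E$ for bounded $C^1$ vector fields with bounded gradient, as one sees by a cut-off. Applying it to $e_1$, and to $x/\sqrt{|x|^2+\varepsilon^2}$ with $\varepsilon\to0$, we get
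\begin{equation}\label{div}
\int_{\partial^*E}\nu_E\cdot e_1\dH=0\,,\qquad \int_{\partial^*E}\nu_E\cdot\frac{x}{|x|}\dH=\int_E\frac{n-1}{|x|}\,dx\,.
\end{equation}

We split $x=(x_1,x')$ and $\nu_E=(\nu_1,\nu')$ in $\R\times\R^{n-1}$. For $t\in\R$ we set $E_t:=\{x'\in\R^{n-1}:(t,x')\in E\}$ and
\[
v(t):=\Ha^{n-1}(E_t)\,,\qquad m(t):=|E\cap\{x_1>t\}|\,,\qquad p(t):=\Ha^{n-1}(\partial^*E\cap\{x_1>t\})\,.
\]
The following statement collects the formulas for cutting and slicing a set by hyperplanes, see \cite[Chapters 16 and 18]{M2}.

\begin{theorem}\label{standard}
For a.e.\ $t\in\R$ the slice $E_t$ has finite perimeter in $\R^{n-1}$, and
\begin{gather}
P(E\cap\{x_1>t\})=p(t)+v(t)\,,\qquad P(E\cap\{x_1<t\})=P(E)-p(t)+v(t)\,,\label{cut}\\
\int_{\partial^*E\cap\{x_1>t\}}\nu_1\dH=v(t)\,.\label{flux}
\end{gather}
Moreover, for every Borel function $g:\R\to[0,\infty)$,
\begin{equation}\label{coarea}
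\int_{\partial^*E}g(x_1)|\nu'|\dH=\int_\R g(t)P(E_t)\,dt\,.
\end{equation}
\end{theorem}

Here \eqref{flux} is the divergence theorem for the field $e_1$ on $E\cap\{x_1>t\}$, and \eqref{coarea} is the coarea formula on $\partial^*E$.

\section{Proof of the theorem}

All the quantities in Theorem~\ref{mainthm} and Proposition~\ref{prop} are unchanged if $E$ and $y$ are translated or dilated together. So we assume throughout that $|E|=\omega_n$ and $y=0$, and we write $D:=D(E)=P(E)-n\omega_n$.

Define $\tau:\R\to[-1,1]$ by
\begin{equation}\label{deftau}
|B_1\cap\{x_1<\tau(t)\}|=|E\cap\{x_1<t\}|=\int_{-\infty}^tv(s)\,ds\,.
\end{equation}
The function $s\mapsto|B_1\cap\{x_1<s\}|$ is a homeomorphism of $[-1,1]$ onto $[0,\omega_n]$, and it has the positive continuous derivative $\omega_{n-1}(1-s^2)^{(n-1)/2}$ in $(-1,1)$. Hence $\tau$ is continuous, nondecreasing, tends to $\pm1$ at $\pm\infty$, and is locally absolutely continuous in the open interval $\{|\tau|<1\}$. It follows that $\tau$ is absolutely continuous on $\R$, with $\tau'\in L^1(\R)$. Differentiating \eqref{deftau} we find
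\begin{equation}\label{jacobian}
v=\omega_{n-1}(1-\tau^2)^{\frac{n-1}2}\,\tau'\qquad\text{a.e.\ in }\R\,.
\end{equation}
In integrals over $E$ or $\partial^*E$, functions of one variable are always evaluated at $x_1$.

The first lemma comes from applying the isoperimetric inequality to the slices of $E$.

\begin{lemma}\label{slices}
We have
\begin{equation}\label{slices1}
\frac12\int_{\partial^*E}(\nu_1-\tau)^2\dH+\int_E\bigl(\sqrt{\tau'}-1\bigr)^2\,dx\leq D\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $(\nu_1,|\nu'|)$ and $(\tau,\sqrt{1-\tau^2})$ are unit vectors of $\R^2$,
\begin{equation}\label{unit}
1-\frac12(\nu_1-\tau)^2\geq\tau\nu_1+\sqrt{1-\tau^2}\,|\nu'|\qquad\text{on }\partial^*E\,.
\end{equation}
We integrate the two terms on the right. Writing $\tau(x_1)=-1+\int_{-\infty}^{x_1}\tau'\,dt$ and using \eqref{div}, Fubini's theorem and \eqref{flux}, we get
\[
\int_{\partial^*E}\tau\nu_1\dH=\int_\R\tau'v\,dt=\int_E\tau'\,dx\,.
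\]
For a.e.\ $t$ with $v(t)>0$, \eqref{jacobian} gives $\tau'(t)>0$, and \eqref{iso} in $\R^{n-1}$ gives
\[
\sqrt{1-\tau^2}\,P(E_t)\geq(n-1)\,v\,\biggl(\frac{\omega_{n-1}(1-\tau^2)^{\frac{n-1}2}}{v}\biggr)^{\frac1{n-1}}=(n-1)\,v\,(\tau')^{-\frac1{n-1}}\,.
\]
Hence, by \eqref{coarea}, integrating \eqref{unit} over $\partial^*E$ yields
\[
P(E)-\frac12\int_{\partial^*E}(\nu_1-\tau)^2\dH\geq\int_E\Bigl(\tau'+(n-1)(\tau')^{-\frac1{n-1}}\Bigr)\,dx\,.
\]
For $s>0$, the inequalities $e^z\geq1+z$ and $\log s\leq2(\sqrt s-1)$ give
\[
s+(n-1)s^{-\frac1{n-1}}\geq s+n-1-\log s\geq n+(\sqrt s-1)^2\,.
\]
Since $P(E)-n|E|=D$, this proves \eqref{slices1}.
\end{proof}

The second lemma says that, up to the deficit, the area of a slice bounds both the perimeter and the volume lying beyond it.

\begin{lemma}\label{tails}
For a.e.\ $t$ such that $m(t)\leq\omega_n/2$,
\begin{equation}\label{tails1}
p(t)+n\,m(t)\leq4n\bigl(D+2v(t)\bigr)\,.
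\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{iso} to the two sets in \eqref{cut}. Their volumes are $m\leq\omega_n/2$ and $\omega_n-m\leq\omega_n$, so
\[
p+v\geq2^{1/n}\,n\,m\,,\qquad P(E)-p+v\geq n(\omega_n-m)\,.
\]
Adding these inequalities gives $n(2^{1/n}-1)m\leq D+2v$. As $n(2^{1/n}-1)\geq\log2>2/3$, we obtain $m\leq\frac32(D+2v)$. The second inequality also reads $p\leq D+v+nm$, and therefore
\[
p+nm\leq D+v+2nm\leq(1+3n)(D+2v)\leq 4n(D+2v)\,.\qedhere
\]
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[\textbf{Proof of Theorem~\ref{mainthm}}]
Assume that the origin is a median of $E$. Then $\tau(0)=0$, and \eqref{tails1} holds for a.e.\ $t>0$. Set
\[
\sigma(t):=\max\{-2,\min\{t,2\}\}\,,\qquad w:=\tau-\sigma\,,\qquad q:=\bigl|\sqrt{\tau'}-1\bigr|\,.
\]

\noindent\textbf{Step 1:} We show that
\begin{equation}\label{hardy}
\int_{\partial^*E}w^2\dH\leq672\,nD\,.
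\end{equation}
The function $w$ is bounded and absolutely continuous, $w'\in L^1(\R)$, and $w(0)=0$. For $t>2$ we have $w<0$ and $w'=\tau'\geq0$, so that $ww'\leq0$. Let $E^+:=E\cap\{x_1>0\}$. Writing $w(x_1)^2=\int_0^{x_1}2ww'\,dt$, and using Fubini's theorem and then \eqref{tails1}, we get
\begin{equation}\label{fubini}
\begin{split}
\int_{\partial^*E\cap\{x_1>0\}}w^2\dH+n\int_{E^+}w^2\,dx&=\int_0^\infty2ww'\,(p+nm)\,dt\\
&\leq8nD\int_0^2|ww'|\,dt+16n\int_0^2|ww'|\,v\,dt\,.
\end{split}
\end{equation}
In the interval $(0,2)$ we have $|w|\leq2$ and $w'=\tau'-1$. Hence
\[
\int_0^2|ww'|\,dt\leq2\int_0^2(\tau'+1)\,dt\leq6\,.
\]
Moreover, in the same interval $|w'|=q(\sqrt{\tau'}+1)\leq q^2+2q$, and so
\[
|ww'|\leq2q^2+2|w|q\leq18q^2+\frac{w^2}{16}\,.
\]
Thus the right hand side of \eqref{fubini} is at most
\[
48nD+288n\int_{E^+}q^2\,dx+n\int_{E^+}w^2\,dx\,.
\]
The last term is finite and cancels with the same term on the left of \eqref{fubini}, while $\int_Eq^2\,dx\leq D$ by Lemma~\ref{slices}. We conclude that
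\[
\int_{\partial^*E\cap\{x_1>0\}}w^2\dH\leq336\,nD\,.
\]
Reflecting $E$ across $\{x_1=0\}$ replaces $w(t)$ by $-w(-t)$, so the same bound holds on $\partial^*E\cap\{x_1<0\}$. Since $w(0)=0$, \eqref{hardy} follows.

\smallskip
\noindent\textbf{Step 2:} By Lemma~\ref{slices}, \eqref{hardy} and the triangle inequality,
\[
\biggl(\int_{\partial^*E}\bigl(\nu_1-\sigma(x_1)\bigr)^2\dH\biggr)^{1/2}\leq\sqrt{2D}+\sqrt{672\,nD}\leq27\sqrt{nD}\,.
\]
Every coordinate hyperplane bisects $E$, so the same estimate holds in each of the $n$ coordinate directions. Setting $S(x):=(\sigma(x_1),\dots,\sigma(x_n))$ and summing the squares, we obtain
\begin{equation}\label{sum}
\int_{\partial^*E}|\nu_E-S(x)|^2\dH\leq(27n)^2D\,.
\end{equation}
Now, for every unit vector $\nu$ and every $x\neq0$,
\begin{equation}\label{pointwise}
\Bigl|\nu-\frac x{|x|}\Bigr|\leq2\,|\nu-S(x)|\,.
\end{equation}
Indeed, if $x\in[-2,2]^n$, then $S(x)=x$, and $x/|x|$ is at least as close to $x$ as the unit vector $\nu$ is. Otherwise $|S(x)|\geq2$, and the right hand side of \eqref{pointwise} is at least $2$.

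From \eqref{sum} and \eqref{pointwise} we get $\osc(E,0)\leq54n\sqrt D$, which is \eqref{goal}. Proposition~\ref{prop} then gives
\[
A(E)\leq|E\Delta B_1|+\osc(E,0)\leq8\osc(E,0)\leq432\,n\sqrt D\,.\qedhere
\]
\end{proof}

It remains to compare the symmetric difference with the oscillation.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop}}]
Set $a:=|B_1\setminus E|=|E\setminus B_1|$. By \eqref{div}, and since $P(E)\geq P(B_1)=\int_{B_1}\frac{n-1}{|x|}\,dx$,
\[
\begin{split}
\frac12\osc(E,0)^2=P(E)-\int_E\frac{n-1}{|x|}\,dx&\geq\int_{B_1\setminus E}\frac{n-1}{|x|}\,dx-\int_{E\setminus B_1}\frac{n-1}{|x|}\,dx\\
&\geq(n-1)\int_{B_1\setminus E}\Bigl(\frac1{|x|}-1\Bigr)\,dx\,.
\end{split}
\]
For $0<s<1$ we have $|B_1\setminus B_{1-s}|\leq n\omega_ns$, and hence $|B_{1-s}\setminus E|\geq a-n\omega_ns$. Since $1/|x|-1\geq1-|x|$, the last integral is at least
\[
\int_{B_1\setminus E}(1-|x|)\,dx=\int_0^1|B_{1-s}\setminus E|\,ds\geq\int_0^{a/(n\omega_n)}(a-n\omega_ns)\,ds=\frac{a^2}{2n\omega_n}\,.
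\]
Therefore
\[
|E\Delta B_1|^2=4a^2\leq\frac{4n\omega_n}{n-1}\osc(E,0)^2\leq8\omega_n\osc(E,0)^2\,.
\]
As $\omega_n\leq\omega_5<6$ for every $n$, the proof is complete.
\end{proof}

\end{document}
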